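\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fi}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DM}{\mathrm{DM_{gm}}}
\newcommand{\DMI}{\mathrm{DM^I_{gm}}}
\newcommand{\DMiso}{\mathrm{DM^{iso}_{gm}}}
\newcommand{\DMIiso}{\mathrm{DM^{I,iso}_{gm}}}
\newcommand{\chow}{\mathrm{Chow}}
\newcommand{\chowi}{\mathrm{Chow^I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Num}{\mathrm{Hom_{num}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{Spec}

\title{\textsc{Isotropic localizations of initial motives and Nakayama's lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}

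\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of De Clercq and Tanania: on mixed initial motives, isotropic localizations are jointly conservative and Pic-injective. Both properties follow from a single application of Nakayama's lemma to a minimal weight complex.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, $\Fi=\Fi_p$, and $k$ a field of characteristic different from $p$. One way of studying Voevodsky's category $\DM(k,\Fi)$ is to extend scalars to a finitely generated field $E/k$, and then kill the motives of all varieties having no closed point of degree prime to $p$. This produces Vishik's isotropic localizations \cite{V1}
$$L^{iso}_E:\DM(k,\Fi)\rightarrow\DMiso(E,\Fi),\qquad M\mapsto M^{iso}_E.$$
Some non-zero motives are killed by all of these functors \cite[Example 2.13]{V1}, so positive results require a smaller source category. The first one, which predates the general construction, is due to Bachmann \cite{B} and concerns quadrics. De Clercq and Tanania \cite{DT} recently treated the category $\DMI(k,\Fi)$ of initial motives. It is built from Karpenko's upper motives, and it covers projective homogeneous varieties of inner type. Our aim is to give a simpler proof of their result \cite[Theorem 3.12]{DT}:

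\begin{thm}[Theorem \ref{main}]
The functor
$$\prod_{E/k}L^{iso}_E:\DMI(k,\Fi)\rightarrow\prod_{E/k}\DMiso(E,\Fi)$$
is conservative and Pic-injective.
\end{thm}

As in \cite{DT}, Pic-injectivity is obtained in the strong form that any object sent to the unit, invertible or not, is isomorphic to the unit. The target in \cite{DT} is a product of full subcategories $\DMIiso(E,\Fi)\subset\DMiso(E,\Fi)$, which makes no difference to either property.

The proof in \cite{DT} has several stages. Morphisms are lifted from function fields to the base field, and an induction shows that the localizations detect split epimorphisms of initial Chow motives. From this it is deduced that they detect weights. Pic-injectivity then rests on the classification of initial Chow motives by higher Tate traces, due to De Clercq and Qu\'eguiner-Mathieu \cite[Theorem 4.3]{DQ}.

We use none of these results. Instead, we represent a motive by a weight complex whose differentials have no invertible entries. Its Tate summands can be read off over $k$. If there were any other summand, one function field would provide a functor to vector spaces which kills the unit and sees just one isomorphism class of summands. By Nakayama's lemma, such a functor cannot make the complex exact. The argument treats the zero object and the unit together. It does not need initial motives to be stable under duals, tensor products or field extensions (the last property is left open in \cite[Section 3]{DQ}).

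Several of the ideas come from earlier work. The use of weight complexes for this problem is Bachmann's \cite{B}, and is shared with \cite{DT}. The passage from isotropic to numerical motives is Vishik's \cite{V1,V2}. Our choice of function field is close to the descent along the domination order in the proof of \cite[Theorem 4.3]{DQ}. It is also modeled on the use of maximal vertices in the study of complexes of $p$-permutation modules through Brauer quotients; see Bouc \cite{Bou} and \cite[Appendix A]{BDR}. Finally, the trace computation in Lemma \ref{test} is the one behind \cite[Lemma 2.21]{Kar}.

\section{Preliminaries}

This section collects standard facts on upper motives, weight complexes and isotropic motives.

Varieties are smooth and projective, unless stated otherwise. A variety is \emph{isotropic} if it has a closed point of degree prime to $p$, and \emph{anisotropic} otherwise. We write $\Ch$ for Chow groups modulo $p$, $\Fi$ for the unit motive, $M\{i\}$ for $M(i)[2i]$, and $\epsilon:M(X)\rightarrow\Fi$ for the structure morphism.

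We start with upper motives. Call a $k$-variety $X$ \emph{admissible} if it is geometrically irreducible, geometrically split and satisfies the nilpotence principle. Its upper motive $U_X$ is an indecomposable summand of $M(X)$ whose projector $\pi$ satisfies $\epsilon\pi=\epsilon$.

\begin{dfn}
The motives $U_X\{i\}$, with $X$ admissible and $i\in\Z$, are called pure initial motives. Their finite direct sums form the full subcategory $\chowi(k,\Fi)$ of $\chow(k,\Fi)$. The thick subcategory of $\DM(k,\Fi)$ which they generate is denoted by $\DMI(k,\Fi)$.
\end{dfn}

For admissible $X$ and $Y$, write $X\succeq Y$ if $Y_{k(X)}$ is isotropic. Equivalently, there is a correspondence $M(X)\rightarrow M(Y)$ of multiplicity one, that is, one commuting with $\epsilon$. Hence $\succeq$ is a preorder. We need two facts due to Karpenko \cite[Corollary 2.2, Lemma 2.4, Corollaries 2.6 and 2.15]{Kar}.
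\begin{enumerate}
\item[(U1)] The ring $\End(U_X)$ is local. By the Krull--Schmidt theorem, $\chowi(k,\Fi)$ is therefore closed under direct summands.
\item[(U2)] If $X\succeq Y\succeq X$, then $U_X\cong U_Y$. In particular, $U_X\cong\Fi$ if $X$ is isotropic.
\end{enumerate}
The second fact follows quickly from the first. The two correspondences induce morphisms $U_X\rightleftarrows U_Y$ commuting with $\epsilon$. Either composite $u$ satisfies $\epsilon(1-u)=0$, so $1-u$ is not invertible, and $u$ is invertible by locality.

Next, recall that Bondarko's Chow weight structure \cite{Bo,Bo2} provides an exact weight complex functor
$$t:\DM(k,\Fi)\rightarrow K^b(\chow(k,\Fi)).$$
It sends a Chow motive to itself, placed in degree $0$, and commutes with field extensions \cite[Corollary 3.5]{S}. It also has the following properties; see \cite[Proposition 17 and Lemma 18]{B}.
\begin{enumerate}
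\item[(W1)] The functor $t$ detects weights. In particular, if $t(M)\simeq T$ for a Chow motive $T$, then $M\simeq T$.
\item[(W2)] Let $\mathcal B\subset\chow(k,\Fi)$ be a full additive subcategory closed under summands. If $M$ lies in the thick subcategory generated by $\mathcal B$, then $t(M)$ is homotopy equivalent to a bounded complex in $\mathcal B$.
\end{enumerate}

We will test weight complexes by means of numerical equivalence. Let $E/k$ be a field extension, and let $\tr$ denote the trace in the rigid tensor category $\chow(E,\Fi)$. It takes values in $\Fi$ and is unchanged by extension of scalars.

\begin{dfn}
For Chow motives $P$ and $A$ over $E$, let $\Num(P,A)$ be the quotient of $\Hom(P,A)$ by the subspace of those $f$ such that $\tr(fg)=0$ for all $g:A\rightarrow P$.
\end{dfn}

This is an additive functor in each variable, with two elementary properties.
\begin{enumerate}
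\item[(N1)] If $A$ is a summand of $M(X)\{i\}$ with $X$ anisotropic, then all endomorphisms of $A$ have trace zero, and so $\Num(P,A)=0$ for all $P$. Indeed, the trace of a correspondence is the degree of its pullback to the diagonal, which is a zero-cycle on $X$.
\item[(N2)] If $P$ and $A$ are geometrically split, then $\Num(P,A)$ is finite. Indeed, it is a subquotient of $\Hom(P_L,A_L)$ for a common splitting field $L$.
\end{enumerate}

Finally, we turn to isotropic motives. The functor $M\mapsto M^{iso}$ on $\mathrm{DM}(E,\Fi)$ is given by tensoring with the isotropic unit. Equivalently, it is the Verdier localization at the localizing subcategory generated by the $M(X)\{i\}$, with $X$ smooth and anisotropic \cite[Remark 2.8]{V1}. If $E$ is perfect, projective $X$ suffice; see \cite[Section 2]{V1} in characteristic zero, and Remark \ref{proj} in general. These generators are compact. By \cite[Theorem 2.1]{N}, the Verdier quotient of $\DM(E,\Fi)$ by the thick subcategory they generate therefore embeds fully faithfully in $\DMiso(E,\Fi)$.

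The next lemma is all that we need to know about isotropic localizations.

\begin{lem}\label{num}
Let $M,N\in\DM(E,\Fi)$ satisfy $M^{iso}\simeq N^{iso}$. Then, for every Chow motive $P$ over $E$, the complexes $\Num(P,t(M))$ and $\Num(P,t(N))$ have isomorphic cohomology.
\end{lem}

\begin{proof}
We may assume that $E$ is perfect, since purely inseparable extensions affect neither $\Ch$ nor anisotropy. By (N1), the exact functor $\Num(P,t(-))$, with values in the homotopy category of vector spaces, kills $M(X)\{i\}$ for every anisotropic projective $X$. Hence it factors through the Verdier quotient above, where $M$ and $N$ are isomorphic.
\end{proof}

\begin{rem}\label{proj}
Since \cite{V1} is written in characteristic zero, we recall why projective varieties suffice over any perfect $E$. Let $X$ be smooth, connected and anisotropic, but not necessarily projective. Gabber's theorem \cite[Expos\'e X, Theorem 2.1]{ILO} gives a smooth projective connected $Z$ with a dense open subset mapping to $X$ generically finitely, with degree prime to $p$. Zero-cycles on $Z$ can be moved into this open subset, so $Z$ is anisotropic. The closure of the transposed graph, divided by the degree, is a morphism $a:M(X)\rightarrow M(Z)$ commuting with $\epsilon$. Then $(\id\otimes a)\circ\Delta_X$ makes $M(X)$ a summand of $M(X)\otimes M(Z)$. As Chow motives generate $\DM(E,\Fi)$, this product lies in the thick subcategory generated by the $M(Y\times Z)\{i\}$ with $Y$ projective, and all the $Y\times Z$ are anisotropic.
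\end{rem}

\section{Main results}

Our first lemma constructs a test object which ignores the unit and singles out one shift of a given upper motive.

\begin{lem}\label{test}
Let $Y$ be an anisotropic admissible variety, $U=U_Y$ and $E=k(Y)$. For every finite non-empty set $I\subset\Z$, there is a geometrically split Chow motive $P$ over $E$ such that $\Num(P,\Fi)=0$, and $\Num(P,U_E\{i\})\neq0$ for exactly one $i\in I$.
\end{lem}

\begin{proof}
The generic point of $Y$ gives a section of $\epsilon:U_E\rightarrow\Fi$, so $U_E\cong\Fi\oplus W$ with $W$ geometrically split. We will take for $P$ a shift of $W$.

The group $\Hom(U_E\{j\},\Fi)$ is a summand of $\Ch^{-j}(Y_E)$. This Chow group vanishes for $j>0$. For $j=0$ it is one-dimensional, and so is accounted for by the summand $\Fi$ of $U_E$. Hence
\begin{equation}\label{vanish}
\Hom(W\{j\},\Fi)=0\quad\text{for all } j\geq0.
\end{equation}

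Now consider the set
$$S=\{s\in\Z:\Num(W\{s\},U_E)\neq0\}.$$
It is finite, because $\Hom(W\{s\},U_E)$ is a summand of $\Ch_{\dim Y+s}(Y_E\times Y_E)$. Since $Y$ is anisotropic over $k$, we have $\tr(\id_U)=0$ by (N1). Thus $\tr(\id_W)=-1\neq0$, which shows that $0\in S$.

We have $\Num(W\{j\},U_E\{i\})\neq0$ if and only if $j-i\in S$. When $j$ is either $\max I+\max S$ or $\min I+\min S$, this holds for exactly one $i\in I$. It remains to see that one of these two values satisfies $\Num(W\{j\},\Fi)=0$. If $\min I\geq0$, the first one does, by \eqref{vanish}. If $\min I<0$, the second one does, because it lies outside $S$ and $\Fi$ is a summand of $U_E$.
\end{proof}

We can now prove conservativity and Pic-injectivity at the same time.

\begin{thm}\label{main}
Let $M\in\DMI(k,\Fi)$, and let $T$ be either $0$ or $\Fi$. If $M_E^{iso}\simeq T_E^{iso}$ for all finitely generated extensions $E/k$, then $M\simeq T$. Consequently, $\prod_{E/k}L^{iso}_E$ is conservative and Pic-injective on $\DMI(k,\Fi)$.
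\end{thm}

\begin{proof}
By (U1) and (W2), $t(M)$ is represented by a bounded complex $C$ whose terms are written as finite sums of motives $U_X\{i\}$. Choose $C$ with the least total number of summands. Then no matrix entry of a differential is an isomorphism: otherwise, Gaussian elimination would split off a contractible complex and remove two summands. By Lemma \ref{num}, for every finitely generated $E/k$ and every Chow motive $P$ over $E$, we have
\begin{equation}\label{coh}
H^n\big(\Num(P,C_E)\big)\cong
\begin{cases}
\Num(P,T_E)&\text{if }n=0,\\
0&\text{if }n\neq0.
\end{cases}
\end{equation}

First, we determine the summands $U_X\{i\}$ with $X$ isotropic. By (U2), they are Tate motives $\Fi\{i\}$. Take $E=k$ and $P=\Fi\{j\}$. The functor $\Num(P,-)$ kills $\Fi\{i\}$ for $i\neq j$, and by (N1) it kills the summands with $X$ anisotropic. A matrix entry between two copies of $\Fi\{j\}$ is a non-invertible scalar, hence zero. So the dimension of the left-hand side of \eqref{coh} is the number of copies of $\Fi\{j\}$ in $C^n$. It follows that the summands with $X$ isotropic add up to $T$, placed in degree $0$.

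Next, we show that there are no other summands. Suppose there are, and choose $Y$ minimal for $\succeq$ among the finitely many anisotropic varieties $X$ which occur. Set $U=U_Y$ and $E=k(Y)$. If one of these varieties $X$ becomes isotropic over $E$, then $Y\succeq X$, so $X\succeq Y$ by minimality, and $U_X\cong U$ by (U2). Thus every summand of $C$ can be identified with one of the following:
\begin{itemize}
\item the unit $\Fi$;
\item a motive $U_X\{i\}$ with $X_E$ anisotropic;
\item a motive $U\{i\}$.
\end{itemize}
Let $I\neq\emptyset$ be the set of shifts occurring in the third case. Take $P$ as in Lemma \ref{test}, and let $i$ be the unique element of $I$ for which
$$V=\Num(P,U_E\{i\})$$
is non-zero. By (N2) and (U1), $V$ is a finite module over the local ring $\End(U\{i\})$, whose maximal ideal we denote by $\mathfrak m$.

The functor $\Num(P,(-)_E)$ kills the summands of the first kind by the choice of $P$, and those of the second kind by (N1). Hence $\Num(P,C_E)$ is a non-zero bounded complex
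$$\cdots\longrightarrow V^{r_{n-1}}\longrightarrow V^{r_n}\longrightarrow\cdots,$$
where $r_n$ is the number of copies of $U\{i\}$ in $C^n$. Its differentials are matrices with entries in $\mathfrak m$, by the choice of $C$. It is exact by \eqref{coh}, since $\Num(P,T_E)=0$. Exactness at its last non-zero term gives $V=\mathfrak mV$, contradicting Nakayama's lemma.

Therefore $C\cong T$, and $M\simeq T$ by (W1). The case $T=0$, applied to the cone of a morphism, gives conservativity. The case $T=\Fi$ gives Pic-injectivity.
\end{proof}

\begin{rem}
The proof involves only $k$ and the function fields of the varieties occurring in $C$. For instance, fix a semisimple group $G$ of inner type over $k$. The motive of a projective $G$-homogeneous variety is a sum of shifted upper motives of such varieties \cite[Theorem 3.5]{Kar}, and there are finitely many such varieties up to isomorphism, including $\spec(k)$. By (W2), their function fields already give a conservative and Pic-injective family on the thick subcategory generated by the shifts of their motives.
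\end{rem}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{B} T. Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. 22 (2017), 363--395.

\bibitem{Bo} M. V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem{Bo2} M. V. Bondarko, \emph{$\Z[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011), 1434--1446.

\bibitem{BDR} C. Bonnaf\'e, J.-F. Dat, R. Rouquier, \emph{Derived categories and Deligne--Lusztig varieties II}, Ann. of Math. 185 (2017), 609--670.

\bibitem{Bou} S. Bouc, \emph{R\'esolutions de foncteurs de Mackey}, Proc. Sympos. Pure Math. 63 (1998), 31--83.

\bibitem{DQ} C. De Clercq, A. Qu\'eguiner-Mathieu, \emph{Higher Tate traces of Chow motives}, arXiv:2302.12311.

\bibitem{DT} C. De Clercq, F. Tanania, \emph{Isotropic localizations of mixed initial motives}, arXiv:2609.37862.

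\bibitem{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem{Kar} N. A. Karpenko, \emph{Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties}, J. Reine Angew. Math. 677 (2013), 179--198.

\bibitem{N} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

\bibitem{S} V. Sosnilo, \emph{Theorem of the heart in negative $K$-theory for weight structures}, Doc. Math. 24 (2019), 2137--2158.

\bibitem{V1} A. Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022), 1271--1330.

\bibitem{V2} A. Vishik, \emph{Isotropic and numerical equivalence for Chow groups and Morava $K$-theories}, Invent. Math. 237 (2024), 779--808.

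\end{thebibliography}
}

\end{document}
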